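\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
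\DeclareMathOperator{\pd}{pd}

\begin{document}
\title{Higher Homotopies on\\ Minimal Free Resolutions of High Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homotopies for a regular sequence on the minimal free resolution of a module that it annihilates. Buchsbaum and Eisenbud conjectured that they can be chosen to define a DG module structure over the Koszul complex. This is false in general, but true for high syzygies in codimension at most two. We prove that it fails for high syzygies over every complete intersection of codimension at least three, in every characteristic. The counterexample is isomorphic to its own first syzygy, and every system of higher homotopies on its resolution has a nonzero term of the largest possible order. We also give a relative obstruction in codimension three, for a periodic module on whose resolution each minimal generator of the defining ideal has a homotopy of square zero. The same construction shows that Eisenbud's conjecture on commuting CI operators fails over every complete intersection of codimension at least three, already for periodic modules.
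\end{abstract}

\section*{Introduction}

Let $(Q,\fn,\Bbbk)$ be a local noetherian ring, let $\bff=f_1,\ldots,f_c$ be a regular sequence in $\fn^2$, and put $R=Q/\langle\bff\rangle$. On the minimal $Q$-free resolution $F$ of an $R$-module, each $f_i$ is homotopic to zero. A \emph{Koszul action} on $F$ is a choice of homotopies that square to zero and anticommute. Equivalently, it is a DG module structure over the Koszul complex on $\bff$. The module form of the conjecture of Buchsbaum and Eisenbud \cite{BE77} predicts that a Koszul action always exists. Avramov disproved this using an obstruction defined on $\Tor$ \cite{Avr81}.

Resolutions over $R$ acquire a much more regular structure after their first terms are discarded. This leaves an asymptotic form of the conjecture, which goes back to the work of Avramov and Buchweitz \cite{AB00}. Write $\Omega^nM$ for the $n$th syzygy of $M$ over $R$.

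\begin{question}
Let $M$ be an $R$-module with $\pd_QM<\infty$. Does the minimal $Q$-free resolution of $\Omega^nM$ admit a Koszul action for all sufficiently large $n$?
\end{question}

The answer is positive for $c\le2$, and Koszul actions underlie the description of minimal resolutions in codimension two in \cite{AB00}. For arbitrary $c$, and $Q$ regular with infinite residue field, Eisenbud and Peeva constructed the resolutions in question \cite{EP13,EP16}. Eisenbud, Peeva, and Schreyer proved that $\Tor^Q(\Omega^nM,\Bbbk)$ is eventually generated in degrees zero and one under the action of the homotopies \cite{EPS19a}. Avramov's obstruction for $Q\to R$ therefore vanishes on high syzygies. To our knowledge, the question has remained open for every $c\ge3$. We answer it for every $Q$ and $\bff$.

\begin{mainA}[Koszul actions on high syzygies]
The question has a positive answer for all $M$ if and only if $c\le2$. If $c\ge3$, there is an $R$-module $M\ne0$ with
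\[
\Omega M\cong M,\qquad\pd_QM=c,
\]
whose minimal $Q$-free resolution admits no Koszul action. Every system of higher homotopies on this resolution has a nonzero term of order $\lfloor(c+1)/2\rfloor$, the largest order allowed by its length.
\end{mainA}

Proposition~\ref{prop:two} and Theorem~\ref{thm:top} give the two directions. Over $\Bbbk[[x,y,z]]/\langle x^2,y^2,z^2\rangle$, a module with four generators suffices; see Subsection~\ref{sec:small}. In general we use cones on Koszul matrix factorizations \cite{BGS87}. Cones of multiplications on Koszul complexes were used for a different purpose by Iyengar and Walker \cite{IW18}.

Our method is adapted from Nelson's study of non-associative multiplications \cite{Nel26}. He follows a primitive of an associator through all homotopy corrections, modulo a suitable ideal. When a correction can cancel that associator, he shows that the other associativity equations forbid the correction, and calls this a relative obstruction. We apply both ideas with the square of a homotopy in place of the associator. The first gives Theorem~A. The second detects modules for which no single generator is responsible for the failure.

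\begin{mainB}[A relative obstruction]
If $c=3$, there is an $R$-module $M\ne0$ with $\Omega^2M\cong M$ and $\pd_QM=3$ such that the minimal $Q$-free resolution of each syzygy of $M$ has the following properties. Every minimal generator of $\langle\bff\rangle$ has a homotopy of square zero. However, if $\alpha$ and $\beta$ are homotopies for $f_1$ and $f_3$ with $\alpha^2=0$ and $\alpha\beta+\beta\alpha=0$, then $\beta^2\ne0$.
\end{mainB}

This follows from Example~\ref{ex:cancel} and Theorem~\ref{thm:relative}. The latter holds for all $c\ge3$. It also produces obstructions in arbitrarily high powers of $\fn$.

Eisenbud conjectured that the CI operators can be chosen to commute on a high truncation of a minimal $R$-free resolution \cite{Eis80}; see also \cite[Section~9]{AGP97}. A counterexample was given in \cite{EPS19b}. This is a separate phenomenon from the one in Theorem~A, since the module of Subsection~\ref{sec:small} has commuting CI operators. Our construction shows that counterexamples exist over every $R$ with $c\ge3$, and with constant Betti numbers.

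\begin{mainC}[Non-commuting CI operators]
If $c\ge3$, there is an $R$-module $M$ with $\Omega^2M\cong M$ and $\pd_QM=c$ such that the CI operators cannot be chosen to commute on any truncation of its minimal $R$-free resolution.
\end{mainC}

The bound on $c$ is sharp: for $c=2$ and $Q$ regular with infinite residue field, commuting operators exist on high truncations \cite[Section~5]{EP13}.

Section~\ref{sec:criteria} contains the uniform criterion and the first example. Section~\ref{sec:modules} constructs the modules and completes the proof of Theorem~A. Sections~\ref{sec:relative} and~\ref{sec:ci} prove Theorems~B and~C.

Throughout, modules are finitely generated and $[\ ,\ ]$ denotes the graded commutator. No internal grading is imposed on any map. The ring $Q$ need not be regular or contain a field.

\section{A criterion for the failure of Koszul actions}\label{sec:criteria}

In this section, $(F,\dd)$ denotes the minimal free resolution of a $Q$-module $M$. The complex $\End_Q(F)$ has differential $[\dd,\ ]$, and
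\begin{equation}\label{eq:acyclic}
H_j(\End_Q(F))=\Ext_Q^{-j}(M,M)=0\qquad(j>0).
\end{equation}

\subsection{Systems of higher homotopies}

Let $g_1,\ldots,g_m\in Q$ annihilate $M$, and let $\chi_1,\ldots,\chi_m$ be central variables. A \emph{system of higher homotopies} for $g_1,\ldots,g_m$ is a series
\[
\Sigma=\sum_{a\in\mathbb N^m}\chi^a\sigma_a,\qquad\sigma_a\in\End_Q(F)_{2|a|-1},\qquad\sigma_0=\dd,\qquad\Sigma^2=\sum_ig_i\chi_i.
\]
Such systems exist \cite{Sha69}, \cite[Theorem~7.1]{Eis80}. We call $|a|$ the \emph{order} of $\sigma_a$. A Koszul action is the same as a system with no terms of order at least two. Substituting linear forms for the $\chi_i$ gives a system for any sequence of linear combinations of the $g_i$. In particular, a Koszul action restricts to subsequences and does not depend on the generators chosen for $\langle\bff\rangle$.

For one element, the equation in order two reads $\sigma_1^2=-[\dd,\sigma_2]$. Thus $-\sigma_2$ is a primitive of the square of the homotopy. The following standard lemma describes how all such primitives vary.

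\begin{lem}[Comparison of systems]\label{lem:compare}
Let $\Sigma$ and $\Sigma'$ be systems for the same sequence. There is a series $\gamma=1+\sum_{a\ne0}\chi^a\gamma_a$, with $\gamma_a$ of degree $2|a|$, such that $\Sigma'\gamma=\gamma\Sigma$.
\end{lem}

\begin{proof}
Suppose that the systems agree in orders less than $\ell$, where $\ell\ge1$. Comparing their squares gives $[\dd,\sigma'_a-\sigma_a]=0$ for $|a|=\ell$. By \eqref{eq:acyclic}, we can write $\sigma'_a-\sigma_a=h_a\dd-\dd h_a$ with $h_a$ of degree $2\ell$. The conjugate of $\Sigma$ by $1+\sum_{|a|=\ell}\chi^ah_a$ is a system that agrees with $\Sigma'$ in orders at most $\ell$. The product of the successive conjugating series converges in the $\chi$-adic topology.
\end{proof}

We recall the positive case for completeness; compare \cite{Iye97,AB00}.

\begin{prop}\label{prop:two}
Suppose $c\le2$, and let $M$ be an $R$-module with $\pd_QM<\infty$. For $n\ge\max\{0,\pd_QM-c\}$, the minimal $Q$-free resolution of $\Omega^nM$ admits a Koszul action.
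\end{prop}

\begin{proof}
Since $\pd_QR=c$, we have $\pd_Q\Omega M\le\max\{c,\pd_QM-1\}$. Hence $\pd_Q\Omega^nM\le2$. Terms of order at least two have degree at least three, so they vanish in every system.
\end{proof}

\subsection{The uniform criterion}

In this subsection a bar denotes reduction modulo $\fn$.

\begin{thm}[Uniform obstruction]\label{thm:uniform}
Let $\sum_j\chi^j\sigma_j$ be a system for one element $g$, and let $r\ge1$ be such that $\bar\sigma_j=0$ for $j<r$. Suppose that $p\in\bar F_0$ satisfies
\[
\bar\sigma_rp=0,\qquad\bar\sigma_{r+1}p\notin\bar\sigma_r(\bar F_2).
\]
Then $\bar\sigma'_{r+1}\ne0$ in every system $\sum_j\chi^j\sigma'_j$ for $g$. In particular, $g$ has no homotopy of square zero.
\end{thm}

\begin{proof}
Reduce the equation $\Sigma'\gamma=\gamma\Sigma$ of Lemma~\ref{lem:compare} modulo $\fn$. It gives $\bar\sigma'_j=\bar\sigma_j$ for $j\le r$, and then
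\[
\bar\sigma'_{r+1}=\bar\sigma_{r+1}+\bar\gamma_1\bar\sigma_r-\bar\sigma_r\bar\gamma_1.
\]
Therefore $\bar\sigma'_{r+1}p=\bar\sigma_{r+1}p-\bar\sigma_r(\bar\gamma_1p)\ne0$. A homotopy $\beta$ with $\beta^2=0$ would give the system $\dd+\chi\beta$, in which $\sigma'_{r+1}=0$.
\end{proof}

For $r=1$, this is an obstruction of Massey product type, as in \cite{Avr81}, and is the analogue for modules of the primitive criterion of \cite{Nel26}. The difficulty is to make it survive passage to syzygies. We do this by using periodic modules.

\subsection{Resolutions of periodic modules}\label{sec:periodic}

Put $Q'=Q/\langle f_1,\ldots,f_{c-1}\rangle$. Let $E$ be the exterior algebra over $Q$ on $e_1,\ldots,e_{c-1}$, with the Koszul differential $\partial_e(e_i)=f_i$. Let $P=P_0\oplus P_1$ be a nonzero $\mathbb Z/2$-graded free $Q$-module. Elements of $E$ act on $E\otimes_QP$ by left multiplication. A homogeneous endomorphism $C$ of $P$ acts by
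\[
C(a\otimes p)=(-1)^{|C||a|}a\otimes Cp.
\]
If $C$ is odd, write $C=C^-+C^+$, where $C^-\colon P_1\to P_0$ and $C^+\colon P_0\to P_1$.

A \emph{lifted factorization} is an odd operator on $E\otimes_QP$ of the form
\[
\Delta=\partial_e+\delta+\sum_{\varnothing\ne S\subseteq\{1,\ldots,c-1\}}e_SC_S,\qquad\delta,C_S\in\End_Q(P),
\]
such that $\Delta^2=f_c$ and $\delta P\subseteq\fn P$. The maps $C_S$ are a periodic version of the higher CI operators of \cite[Section~7]{EPS19a}. Give $E\otimes_QP$ the $\mathbb Z$-grading in which $e_i$ has degree one and $P_i$ has degree $i$. Write $\Delta=\sum_{j\ge0}\Delta_j$, with $\Delta_j$ of degree $2j-1$. Thus $\Delta_0=\partial_e+\delta^-$.

\begin{lem}\label{lem:periodic}
Let $\Delta$ be a lifted factorization, and put $M=\coker(Q'\otimes_Q\delta^-)$.
\begin{enumerate}
\item The module $M$ is a nonzero $R$-module, with minimal $R$-free resolution
\[
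G\colon\quad\cdots\xrightarrow{\ \delta^-\ }R\otimes P_0\xrightarrow{\ \delta^+\ }R\otimes P_1\xrightarrow{\ \delta^-\ }R\otimes P_0.
\]
Thus $\Omega^2M\cong M$, and $\Omega M$ is obtained by exchanging the labels of $P_0$ and $P_1$.
\item The complex $F=(E\otimes_QP,\Delta_0)$ is the minimal $Q$-free resolution of $M$. It has length $c$.
\item The series $\sum_{i<c}\chi_ie_i+\sum_{j\ge0}\chi_c^j\Delta_j$ is a system of higher homotopies for $\bff$ on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $\Delta^2=f_c$ to $1\otimes P$ and project to $1\otimes P$. This gives $\delta^2+\sum_{i<c}f_iC_i=f_c$. Hence $(\delta^-,\delta^+)$ is a matrix factorization of the nonzerodivisor $f_c$ over $Q'$, with entries in the maximal ideal. The first assertion follows from \cite[Proposition~5.1]{Eis80}.

The complex $F$ is the mapping cone of a map $E\otimes P_1\to E\otimes P_0$ that lifts the injective map $Q'\otimes\delta^-$. Since $E$ resolves $Q'$, the cone resolves $M$. Its differential has entries in $\fn$.

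Finally, we have $\Delta^2=f_c$ and $[\Delta,e_i]=f_i$. Separating these identities by degree shows that the series in (3) has square $\sum_if_i\chi_i$.
\end{proof}

\begin{prop}\label{prop:avramov}
For the modules of Lemma~\ref{lem:periodic}, Avramov's obstruction for $Q\to R$ vanishes. That is, the canonical map
\[
\frac{\Tor^Q(M,\Bbbk)}{\Tor^Q_+(R,\Bbbk)\Tor^Q(M,\Bbbk)}\longrightarrow\Tor^R(M,\Bbbk)
\]
is injective.
\end{prop}

\begin{proof}
The action of $\Tor_1^Q(R,\Bbbk)$ is induced by the homotopies, among which are $e_1,\ldots,e_{c-1}$. The source is therefore spanned by $(P_0\oplus P_1)\otimes\Bbbk$. There is a comparison map $F\to G$ that is the natural projection on $P_0$ and on $P_1$. It sends this space isomorphically onto $\Tor_0^R(M,\Bbbk)\oplus\Tor_1^R(M,\Bbbk)$.
\end{proof}

Most of our examples have $c\ge3$ and the form
\begin{equation}\label{eq:short}
\Delta=\partial_e+\delta+e_1C_1+e_2C_2+e_1e_2\eps,
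\end{equation}
with $C_1,C_2$ even and $\eps$ odd. Comparing the coefficients of $1,e_1,e_2,e_1e_2$ shows that $\Delta^2=f_c$ is equivalent to
\begin{equation}\label{eq:four}
\begin{aligned}
\delta^2+f_1C_1+f_2C_2&=f_c,&\qquad[\delta,C_1]&=-f_2\eps,\\
[C_1,C_2]&=-[\delta,\eps],&[\delta,C_2]&=f_1\eps.
\end{aligned}
\end{equation}
In this case the system for $f_c$ is $\dd+\chi_c\sigma+\chi_c^2\tau$, where
\begin{equation}\label{eq:sigmatau}
\sigma=\delta^++e_1C_1+e_2C_2+e_1e_2\eps^-,\qquad\tau=e_1e_2\eps^+.
\end{equation}

\subsection{An example with four generators}\label{sec:small}

Let $Q=\Bbbk[[x,y,z]]$ and $\bff=x^2,y^2,z^2$. Take $P_0=P_1=Q^4$, write $E_{ij}$ for the matrix units, and put
\[
u=\begin{pmatrix}0&x&0&0\\0&0&xy&0\\0&0&0&y\\0&0&0&0\end{pmatrix},\qquad
\begin{aligned}
\delta^-&=z+u,&\quad\delta^+&=z-u,\\
C_1&=yE_{13},&C_2&=xE_{24},\\
\eps^-&=E_{14},&\eps^+&=-E_{14}.
\end{aligned}
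\]
The identities \eqref{eq:four} follow from
\[
u^2=x^2C_1+y^2C_2,\qquad[u,C_1]=-y^2E_{14},\qquad[u,C_2]=x^2E_{14},
\]
together with $C_1C_2=C_2C_1=0$ and $uE_{14}=E_{14}u=0$.

\begin{prop}\label{prop:small}
The $R$-module $M=\coker(z+u)$ satisfies $\Omega M\cong M$. Its minimal $Q$-free resolution has ranks $(4,12,12,4)$ and admits no homotopy of square zero for $z^2$.
\end{prop}

\begin{proof}
Conjugation by $\operatorname{diag}(1,-1,1,-1)$ exchanges $z+u$ and $z-u$, so $\Omega M\cong M$. The ranks come from Lemma~\ref{lem:periodic}. Modulo $\fn$, formula \eqref{eq:sigmatau} gives $\bar\sigma=e_1e_2\eps^-$ and $\bar\tau=e_1e_2\eps^+$. Let $p$ be the fourth basis vector of $\bar P_0$. Then $\bar\sigma p=0$, and $\bar\tau p$ is a nonzero element of $e_1e_2\otimes\bar P_1$. The image of $\bar\sigma$ lies in $E\otimes\bar P_0$. Theorem~\ref{thm:uniform} applies with $r=1$.
\end{proof}

\section{Counterexamples over every complete intersection}\label{sec:modules}

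From now on, assume $c\ge3$. Fix an ideal $\fa=\langle x_1,\ldots,x_\nu\rangle\subseteq\fn$ such that $\bff\subseteq\fa^2$, and use a bar for reduction modulo $\fa$. We take $\fa=\fn$ except in Theorem~\ref{thm:relative} and Example~\ref{ex:deep}.

\subsection{The construction}\label{sec:construction}

Let $\Lambda$ be the exterior algebra over $Q$ on $\xi_1,\ldots,\xi_\nu$, with Koszul differential $\partial_\xi(\xi_j)=x_j$. Choose elements
\[
s_i\in\fa\xi_1+\cdots+\fa\xi_\nu,\qquad\partial_\xi(s_i)=f_i\qquad(1\le i\le c).
\]
In the DG algebra $E\otimes_Q\Lambda$, with differential $\partial=\partial_e+\partial_\xi$, the elements
\[
\theta_i=e_i-s_i\qquad(1\le i<c)
\]
are cycles of degree one and square zero.

Let $N=N_0\oplus N_1$ be a nonzero $\mathbb Z/2$-graded free $Q$-module. Put $P=\Lambda\otimes_QN$, graded by total parity. Endomorphisms of $N$ act on $E\otimes\Lambda\otimes N$ by the same sign rule as before. They therefore commute, in the graded sense, with $\partial$ and with all left multiplications.

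\begin{lem}\label{lem:construction}
Let $\Phi$ be an even operator that is a sum of terms $\theta_SL_S$, where $S\subseteq\{2,\ldots,c-1\}$ and $L_S\in\End_Q(N)$. Then
\[
\Delta=\partial+s_c+\theta_1\Phi
\]
is a lifted factorization, and $\delta P\subseteq\fa P$.
\end{lem}

\begin{proof}
We have $(\partial+s_c)^2=f_c$. The operator $\Phi$ commutes with $\partial$, $s_c$, and $\theta_1$. Hence $\theta_1\Phi$ anticommutes with $\partial+s_c$, and $(\theta_1\Phi)^2=\theta_1^2\Phi^2=0$. Thus $\Delta^2=f_c$.

Expanding $\theta_i=e_i-s_i$ puts $\Delta$ in the required form. The operator $\delta$ is the sum of $\partial_\xi+s_c$ and terms that contain $s_1$ as a factor, so its entries lie in $\fa$.
\end{proof}

The lemma imposes no relations on the endomorphisms $L_S$. Exchanging the labels of $N_0$ and $N_1$ replaces the associated module by its first syzygy.

\subsection{Homotopies of the highest order}

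Let $r\ge1$ satisfy $2r<c$. Take $N_0=N_1=Q$, and let $M_r$ be the module defined by
\[
\Delta=\partial+s_c+\theta_1\theta_2\cdots\theta_{2r}\,\eps,\qquad\eps=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{thm}\label{thm:top}
We have $\Omega M_r\cong M_r$ and $\pd_QM_r=c$. In every system of higher homotopies for $\bff$ on the minimal $Q$-free resolution of $M_r$, the coefficient of $\chi_c^{r+1}$ is nonzero modulo $\fn$.
\end{thm}

\begin{proof}
Here $\delta=\partial_\xi+s_c+s_1\cdots s_{2r}\eps$. The odd automorphism $\kappa=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $N$ anticommutes with $\eps$, and hence with $\delta$. It identifies the cokernels of $\delta^-$ and $\delta^+$. Lemma~\ref{lem:periodic} gives the first two assertions.

Since $\bar\partial=0$ and $\bar s_i=0$, we have $\bar\Delta=e_1\cdots e_{2r}\eps$. Its only nonzero homogeneous components are
\[
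\bar\Delta_r=e_1\cdots e_{2r}\,\eps^-,\qquad\bar\Delta_{r+1}=e_1\cdots e_{2r}\,\eps^+.
\]
Let $0\ne p\in\bar P_0=\bar F_0$. Then $\bar\Delta_rp=0$. Because $\eps$ is invertible, $\bar\Delta_{r+1}p$ is a nonzero element of $E\otimes\bar P_1$, whereas $\bar\Delta_r$ has image in $E\otimes\bar P_0$. Theorem~\ref{thm:uniform} applies to the system $\sum_j\chi_c^j\Delta_j$ for $f_c$. Any system for $\bff$ restricts to one for $f_c$, which proves the last assertion.
\end{proof}

Take $r=\lfloor(c-1)/2\rfloor$. A term of order $\ell$ has degree $2\ell-1$, so on a resolution of length $c$ it vanishes when $\ell>r+1=\lfloor(c+1)/2\rfloor$. Together with Proposition~\ref{prop:two}, this proves Theorem~A.

The failure is not confined to modules with bounded Betti numbers.

\begin{cor}\label{cor:sum}
For every $R$-module $M'$ and every $n\ge0$, the minimal $Q$-free resolution of $\Omega^n(M_1\oplus M')$ admits no Koszul action.
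\end{cor}

\begin{proof}
This syzygy is isomorphic to $M_1\oplus\Omega^nM'$. Take the direct sum of the system for $f_c$ used above and any system for $f_c$ on the resolution of $\Omega^nM'$. The hypotheses of Theorem~\ref{thm:uniform}, with $r=1$, still hold for the same element $p$.
\end{proof}

\section{A relative obstruction}\label{sec:relative}

\subsection{The reference homotopies}

Let $\eta$ be an even endomorphism of $N$ and let $\eps$ be an odd one. Write $M(\eta,\eps)$ for the module obtained from Lemma~\ref{lem:construction} with $\Phi=\eta+\theta_2\eps$. Since
\[
\theta_1\theta_2=e_1e_2-e_1s_2+e_2s_1+s_1s_2,
\]
the operator $\Delta$ has the form \eqref{eq:short}, with
\begin{equation}\label{eq:family}
\delta=\partial_\xi+s_c-s_1(\eta-s_2\eps),\qquad C_1=\eta-s_2\eps,\qquad C_2=s_1\eps.
\end{equation}
The reference system on $F$ is $\dd+\sum_{i<c}\chi_ie_i+\chi_c\sigma+\chi_c^2\tau$. Omitting the bars on $\eta$ and $\eps$, we have
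\begin{equation}\label{eq:reduced}
\bar\dd=0,\qquad\bar\sigma=e_1(\eta+e_2\eps^-),\qquad\bar\tau=e_1e_2\eps^+.
\end{equation}
The only relation of a Koszul action that can fail for the reference homotopies is $\sigma^2=0$.

\subsection{Cancelling a single square}

We first show that this relation can sometimes be restored.

\begin{lem}\label{lem:cancel}
Let $\dd+\chi\sigma+\chi^2\tau$ be a system for an element $g$ on a resolution $F$ of length three. If $\tau\colon F_0\to F_3$ factors through $\sigma\colon F_0\to F_1$, then $g$ has a homotopy of square zero.
\end{lem}

\begin{proof}
Choose $h\colon F_1\to F_3$ with $h\sigma=-\tau$ on $F_0$, and extend it by zero. Conjugate the system by $1+\chi h$. The terms $\sigma',\tau'$ of the new system satisfy $\tau'+\sigma'h=\tau+h\sigma$. Evaluating on $F_0$ gives $\tau'=0$. Terms of higher order vanish for degree reasons, so $(\sigma')^2=0$.
\end{proof}

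\begin{example}\label{ex:cancel}
Let $c=3$. Give $N_0$ the basis $n_1,n_2$ and $N_1$ the basis $n_1',n_2'$. Define $\eta$ and an odd map $J$ by
\[
\eta n_2=n_1,\qquad\eta n_2'=n_1',\qquad Jn_1=n_2',
\]
with all other values on basis elements equal to zero. Put $\eps=J\eta$. We claim that every minimal generator $g$ of $\langle\bff\rangle$ has a homotopy of square zero on the resolution of $M(\eta,\eps)$. The argument does not depend on the labels of $N_0$ and $N_1$, so it applies to every syzygy.

First let $g=f_3$. Since $J^2=0$, we have $JC_1=J\eta+s_2J^2\eta=\eps$. For $p\in P_0$, the coefficient of $e_1$ in $\sigma p$ is $C_1p$, and $\tau p=e_1e_2\otimes JC_1p$. Thus Lemma~\ref{lem:cancel} applies.

Now let $g=a_1f_1+a_2f_2+a_3f_3$. Substituting $\chi_i=a_i\chi$ gives a system for $g$. Its term of order one acts on $\bar F_0$ by
\[
p\longmapsto e_1\otimes(\bar a_1+\bar a_3\eta)p+e_2\otimes\bar a_2p.
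\]
If $a_1$ or $a_2$ is a unit, this map is injective, because $\eta^2=0$. The homotopy $F_0\to F_1$ is then a split injection, and Lemma~\ref{lem:cancel} applies again.

Otherwise $a_3$ is a unit, and we may assume $a_3=1$. Write $a_i=\partial_\xi(u_i)$ with $u_i\in\Lambda_1$ for $i=1,2$. Carry out the construction for the regular sequence $f_1,f_2,g$, using $s_3+f_1u_1+f_2u_2$ in place of $s_3$. This does not change $\delta$ modulo $\langle f_1,f_2\rangle$, so it gives the same module. The first case now applies to $g$.
\end{example}

The correction used for $f_3$ does not commute with multiplication by $e_1$. We next show that the relations involving $f_1$ exclude it.

\subsection{The relative obstruction}

\begin{thm}[Relative obstruction]\label{thm:relative}
Let $\fa$ be any ideal as in Section~\ref{sec:modules}. Suppose that
\[
\bar\eps\ne[\bar\eta,H]\qquad\text{for every odd endomorphism $H$ of $\bar N$}.
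\]
Let $F$ be the minimal $Q$-free resolution of any syzygy of $M(\eta,\eps)$, and let $\alpha,\beta$ be homotopies on $F$ for $f_1,f_c$. If $\alpha^2=0$ and $\alpha\beta+\beta\alpha=0$, then $\beta^2\ne0$.
\end{thm}

\begin{proof}
The hypothesis is unchanged when $N_0$ and $N_1$ are exchanged, so it suffices to treat $M(\eta,\eps)$ itself. Assume that $\beta^2=0$. We construct $H$ in four steps.

\emph{Step 1: the equations for the corrections.} We have two systems for $f_1,f_c$:
\[
\Sigma=\dd+\chi_1e_1+\chi_c\sigma+\chi_c^2\tau,\qquad\Sigma'=\dd+\chi_1\alpha+\chi_c\beta.
\]
Choose $\gamma$ as in Lemma~\ref{lem:compare}, and write $\bar\gamma=1+\chi_1h_1+\chi_ch_c+\cdots$. Reduce $\Sigma'\gamma=\gamma\Sigma$ modulo $\fa$. In order one we get $\bar\alpha=e_1$ and $\bar\beta=\bar\sigma$. The coefficients of $\chi_1^2$, $\chi_1\chi_c$, and $\chi_c^2$ then give
\begin{equation}\label{eq:three}
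[e_1,h_1]=0,\qquad[e_1,h_c]+[\bar\sigma,h_1]=0,\qquad[\bar\sigma,h_c]=\bar\tau.
\end{equation}

\emph{Step 2: the first two equations constrain the third.} Let $\iota$ be contraction with the dual of $e_1$, so that $[e_1,\iota]=1$. Put $v=\iota h_1$. The first equation in \eqref{eq:three} gives $[e_1,v]=h_1$. By \eqref{eq:reduced}, we have $[e_1,\bar\sigma]=0$ and $\bar\sigma^2=0$. Hence
\[
[e_1,[\bar\sigma,v]]=-[\bar\sigma,h_1],\qquad[\bar\sigma,[\bar\sigma,v]]=0.
\]
The degree-two map $h=h_c-[\bar\sigma,v]$ therefore satisfies
\begin{equation}\label{eq:linear}
he_1=e_1h,\qquad\bar\sigma h-h\bar\sigma=\bar\tau.
\end{equation}

\emph{Step 3: evaluation in degree zero.} For $p\in\bar P_0$, we have
\[
h(p)\in\bar F_2=(E_2\otimes\bar P_0)\oplus(E_1\otimes\bar P_1).
\]
Let $H'p\in\bar P_1$ be the coefficient of $e_2$ in $h(p)$. We compare components in $e_1e_2\otimes\bar P_1$. By \eqref{eq:reduced}, the component of $\bar\tau p$ is $\eps p$. That of $\bar\sigma h(p)$ is $\eta H'p$, since $\eps^-$ takes values in $\bar P_0$. Finally,
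\[
h\bar\sigma p=h(e_1\eta p)=e_1h(\eta p)
\]
has component $H'\eta p$. Thus \eqref{eq:linear} gives
\begin{equation}\label{eq:commutator}
\eps=\eta H'-H'\eta\qquad\text{on }\bar P_0.
\end{equation}

\emph{Step 4: passage to $N$.} The module $\bar P$ is the direct sum of the submodules $\xi_S\otimes\bar N$. On each of them, $\eta$ acts as $\bar\eta$ and $\eps$ acts as $(-1)^{|S|}\bar\eps$. The block of \eqref{eq:commutator} from $1\otimes\bar N_0$ to $1\otimes\bar N_1$ writes $\bar\eps|_{\bar N_0}$ as a commutator with $\bar\eta$. The block from $\xi_1\otimes\bar N_1$ to $\xi_1\otimes\bar N_0$ does the same for $-\bar\eps|_{\bar N_1}$. Together they give $\bar\eps=[\bar\eta,H]$ with $H$ odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take the module of Example~\ref{ex:cancel}, and identify $N_0$ with $N_1$ by $n_i\mapsto n_i'$. The two diagonal blocks of $\eta$ become equal, so the block $\bar N_0\to\bar N_1$ of any $[\bar\eta,H]$ has trace zero. The corresponding block of $\bar\eps$ sends $n_1$ to $0$ and $n_2$ to $n_2'$, so it has trace one. Apply Theorem~\ref{thm:relative} and Lemma~\ref{lem:periodic}.
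\end{proof}

\subsection{A converse and obstructions of higher order}

\begin{prop}\label{prop:converse}
If $\eps=[\eta,H]$ for an odd endomorphism $H$ of $N$, then the minimal $Q$-free resolution of every syzygy of $M(\eta,\eps)$ admits a Koszul action.
\end{prop}

\begin{proof}
The even operator $w=1+s_2H$ on $P$ has inverse $1-s_2H$. It commutes with $s_1$ and $s_c$, and with $\partial_\xi$ modulo $f_2$. Moreover, $w\eta w^{-1}=\eta-s_2\eps$. By \eqref{eq:family}, it identifies the matrix factorizations over $Q'$ that define $M(\eta,0)$ and $M(\eta,\eps)$. For $M(\eta,0)$ and its syzygies, the reference system has $\tau=0$.
\end{proof}

Suppose that $Q$ has a coefficient field, that $\fa=\fn$, and that $\eta$ and $\eps$ have entries in this field. Then Theorem~\ref{thm:relative} and Proposition~\ref{prop:converse} give an exact criterion: a Koszul action exists if and only if $\eps$ is a commutator with $\eta$.

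\begin{example}\label{ex:deep}
Let $q\ge1$ and $Q=\Bbbk[[x,y,z]]$, and put
\[
\bff=x^{2q+2},y^{2q+2},z^{2q+2},\qquad\fa=\langle x^{q+1},y^{q+1},z^{q+1}\rangle.
\]
Take $N_0=N_1=Q$, $\eta=0$, and $\eps=x^q\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. All terms of order at least two in the reference system vanish modulo $\fn^q$. Since $x^q\notin\fa$, Theorem~\ref{thm:relative} nevertheless excludes a Koszul action for every syzygy. Thus the obstruction need not be visible in the reduction of a system to the residue field.
\end{example}

\section{Obstructions to commuting CI operators}\label{sec:ci}

Let $(G,\delta)$ be a minimal $R$-free resolution. Lift $\delta$ to maps $\tilde\delta$ of free $Q$-modules and write $\tilde\delta^2=\sum_if_i\tilde t_i$. The \emph{CI operators} are the induced chain maps $t_i\colon G\to G$ of degree $-2$ \cite{Eis80}. Any other lift has the form $\tilde\delta+\sum_if_i\tilde h_i$. Since $\langle\bff\rangle/\langle\bff\rangle^2$ is free over $R$ on the classes of the $f_i$, the resulting operators are
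\begin{equation}\label{eq:ci-change}
t_i'=t_i+[\delta,h_i],\qquad|h_i|=-1.
\end{equation}
In this section, maps need only be defined on $G_m$ for large $m$, and identities are asserted in that range. A bar denotes reduction modulo $\fn$.

\subsection{A constraint on primitives}

A primitive of $[t_1,t_2]$ can be changed by any cycle of degree $-3$. Such cycles need not be boundaries, so there is no analogue of \eqref{eq:acyclic}. We constrain them instead by the naturality of the CI operators \cite[Section~1]{Eis80}.

\begin{lem}\label{lem:natural}
If $\varphi$ is a homogeneous endomorphism of $G$ with $[\delta,\varphi]=0$, then $[\bar t_i,\bar\varphi]=0$ for every $i$.
\end{lem}

\begin{proof}
Lift $\varphi$ to $\tilde\varphi$ and write $[\tilde\delta,\tilde\varphi]=\sum_if_i\psi_i$. The identity $[\tilde\delta^2,\tilde\varphi]=[\tilde\delta,[\tilde\delta,\tilde\varphi]]$ gives
\[
\sum_if_i\bigl([\tilde t_i,\tilde\varphi]-[\tilde\delta,\psi_i]\bigr)=0.
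\]
Since $\bff$ is regular, $[t_i,\varphi]=[\delta,\psi_i]$ over $R$. The right side vanishes modulo $\fn$ by minimality.
\end{proof}

\subsection{The periodic counterexample}

Give $N_0$ the basis $n_1,n_2$ and $N_1$ the basis $n_0$. Define
\[
\eta n_2=n_1,\qquad\eps n_1=n_0,
\]
with all other values on basis elements equal to zero. The next theorem, together with Lemma~\ref{lem:periodic}, proves Theorem~C.

\begin{thm}\label{thm:ci}
Let $G$ be the minimal $R$-free resolution of $M(\eta,\eps)$. For every choice of CI operators $t_1',\ldots,t_c'$ on a truncation of $G$, the commutator $[t_1',t_2']$ is nonzero on $G_m$ for infinitely many $m$.
\end{thm}

\begin{proof}
We have $G_m=R\otimes P_{m\bmod2}$. By \eqref{eq:four}, reference operators are
\[
t_1=-C_1,\qquad t_2=-C_2,\qquad t_c=1,
\]
regarded as maps $G_m\to G_{m-2}$, with the other $t_i$ equal to zero. They satisfy $[t_1,t_2]=-[\delta,\eps]$, where $\eps$ is regarded as a map $G_m\to G_{m-3}$. By \eqref{eq:family}, we have $\bar t_1=-\eta$ and $\bar t_2=0$.

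Write the competing operators as in \eqref{eq:ci-change}. Then
\[
[t_1',t_2']=[t_1,t_2]+[t_1,[\delta,h_2]]+[[\delta,h_1],t_2']=[\delta,\varphi],
\]
where $\varphi=-\eps+[t_1,h_2]+[h_1,t_2']$. Since $\bar t_2'=\bar t_2=0$, we obtain
\[
\bar\varphi=-\eps-\eta\bar h_2+\bar h_2\eta.
\]
Suppose that $t_1'$ and $t_2'$ commute in all large degrees. Then $[\delta,\varphi]=0$, and Lemma~\ref{lem:natural} gives $\bar\varphi\eta=\eta\bar\varphi$. Apply this to $1\otimes n_2\in\bar G_m$ for large even $m$. As $\eta n_1=0$, the result is
\[
-1\otimes n_0-\eta\bar h_2(1\otimes n_1)=\eta\bar\varphi(1\otimes n_2).
\]
This places $1\otimes n_0$ in the image of $\eta$, which is $\bar\Lambda\otimes n_1$. That is impossible.
\end{proof}

\begin{rem}
Changing the generators of $\langle\bff\rangle$ replaces the CI operators by invertible linear combinations, so Theorem~\ref{thm:ci} excludes commuting operators for every choice of generators.

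The same module admits no Koszul action on any syzygy. Indeed, $[\bar\eta,H]n_1$ lies in the image of $\bar\eta$, while $\bar\eps n_1=n_0$ does not, so Theorem~\ref{thm:relative} applies. By contrast, the operators $-C_1,-C_2,1$ for the module of Proposition~\ref{prop:small} commute. Commuting CI operators therefore do not guarantee a Koszul action on high syzygies.
\end{rem}

\end{document}
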